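\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\wt}{\widetilde}
\newcommand{\ac}{\widetilde\alpha_{\mathsf c}}

\title{A short proof of the threshold formula\\
for loop soup percolation on metric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"onch proved that the Brownian loop soup on a transient weighted
tree with proper cable metric has critical intensity $1-D_G/2$, where
$D_G\in[0,2]$ is the dimension of the boundary in the Green metric.
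We give an elementary proof of the full theorem. The loops cut out
Poisson intervals on a geodesic. When the geodesic is covered greedily
by these intervals, the ratios of successive advances are independent,
and a single integral yields the connection exponent. An induction
over the tree then compares survival probabilities with cutset sums.
The same induction gives $D_G\le2$. The argument uses no occupation
fields, Bessel processes, flows or second moments.
\end{abstract}

\section{Introduction and discussion of the main result}
\label{sec:results}

By a theorem of Lyons~\cite{Lyons90}, the threshold for Bernoulli
percolation on a tree is determined by the Hausdorff dimension of the
boundary. M\"onch~\cite{Moench} recently found the corresponding
statement for the Brownian loop soup on a metric tree. The relevant
metric on the boundary now comes from the Green function, and the
critical intensity is an affine function of the resulting dimension.

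The proof in~\cite{Moench} passes from the loops to their occupation
field and identifies this field with a diffusion indexed by the tree.
We prove the same theorem, under the same hypotheses, by looking only
at the sets visited by the loops. The one quantitative fact that we
need about the loop measure is the mass of the loops through two given
points.

\subsection{The setting and the threshold formula}

We follow the conventions of~\cite{Moench}. Let $T=(V,E)$ be an
infinite, locally finite tree whose edges carry conductances
$c_e\in(0,\infty)$. There is no killing. Turning each edge $e$ into an
interval of length $(2c_e)^{-1}$ produces the cable tree $\wt T$, and
we call $(T,c)$ a \emph{skeleton} of this metric space. We assume that
\begin{equation}
 \text{the network $(T,c)$ is transient and closed balls in $\wt T$
 are compact.}
 \label{eq:setting}
\end{equation}

Let $m$ be length measure. Brownian motion on $\wt T$ is the minimal
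diffusion with Dirichlet form $\frac12\int|f'|^2\,dm$. Denote its
transition density by $k_t$ and its bridge laws by $\mathsf P^t_{z,z}$.
Its Green function $g=\int_0^\infty k_t\,dt$ is positive, continuous
and symmetric, and agrees on $V$ with the Green function of the
electrical network. The loop soup of intensity $\alpha>0$, with law
$\Pp_\alpha$, is the Poisson process of unrooted loops with intensity
measure $\alpha\wt\nu$, where
\[
 \wt\nu=\int_{\wt T}\int_0^\infty
   \frac{k_t(z,z)}t\,\mathsf P^t_{z,z}\,dt\,m(dz).
\]
A \emph{chain} is a finite sequence of loops of the soup in which each
loop intersects the next. It \emph{joins} any two points that it
visits. We write $u\leftrightarrow v$ if some chain joins $u$ and $v$,
and call the classes of this relation \emph{clusters}. The critical
intensity is
\[
 \ac=\inf\{\alpha>0:
   \Pp_\alpha(\text{some cluster is unbounded})>0\}.
\]

Choose a root $o\in V$. A point $v\in\wt T$ is \emph{below} $u$ if $u$
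belongs to the geodesic $[o,v]$, and \emph{strictly below} $u$ if also
$v\ne u$. A \emph{ray} is an infinite geodesic starting at $o$, and
$\partial T$ is the set of rays. A \emph{cutset} is a finite set of
vertices, none strictly below another, that meets every ray. Put
\begin{equation}
 \rho(u,v)=\frac{g(u,v)}{\sqrt{g(u,u)g(v,v)}},\qquad
 M_s=\inf_{\Pi\text{ cutset}}\sum_{x\in\Pi}\rho(o,x)^s,\qquad
 D_G=\sup\{s\ge0:M_s>0\}.
 \label{eq:definitions}
\end{equation}
Note that $M_s$ is nonincreasing in $s$ and that $M_0\ge1$. The Green
distance between distinct rays $\xi,\eta$ with last common vertex
$\xi\wedge\eta$ is $\delta_G(\xi,\eta)=\rho(o,\xi\wedge\eta)$.

\begin{theorem}[M\"onch~\cite{Moench}]
\label{thm:main}
Assume \eqref{eq:setting}. Then $0\le D_G\le2$ and
\begin{equation}
 \ac=1-\frac{D_G}2=1-\frac12\dim_{\mathrm H}(\partial T,\delta_G).
 \label{eq:main}
\end{equation}
The number $D_G$ depends neither on the root nor on the skeleton. For
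$\alpha=1$, almost surely all of $\wt T$ forms one cluster.
\end{theorem}

As in~\cite{Moench}, we also find that for $\alpha>\ac$ each fixed
point lies in an unbounded cluster with positive probability.

\subsection{The two proofs and earlier work}

The original proof has three main parts. First, the occupation field
is identified through its Laplace transform, and the two-point
function is read off from the hitting law of a Bessel process. Second,
a concavity inequality at branch points gives quasi-independence of
connections. Third, a second moment is computed along a flow of finite
energy, which is supplied by the max-flow min-cut theorem. Such a flow
is also used to prove $D_G\le2$.

Here the first part is replaced by a greedy covering of a geodesic
(Proposition~\ref{prop:line}). The other two are replaced by an
induction (Lemma~\ref{lem:induction}), which needs no estimate of joint
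connection probabilities. The exact two-point function is not needed,
although Remark~\ref{rem:beta} recovers it. We do not reprove the
finite-energy criterion of~\cite{Moench}, which can be informative at
the critical intensity itself, or the applications to particular trees.

Several of the ideas have earlier sources. Coverings of the line by
Poisson intervals go back to Mandelbrot~\cite{Mandelbrot} and
Shepp~\cite{Shepp}; see also~\cite{FFS}. Their connection with
one-dimensional loop clusters appears in Le Jan and
Lemaire~\cite[Section~3]{LJL}, and the continuum clusters are studied by
Lupu~\cite{Lupu18}. Enguehard~\cite{Enguehard} applies such coverings to
planar loop soups. For discrete loops on a regular tree, Makowiec and
Sapozhnikov~\cite{MS} use the two-point mass and its differences along
a geodesic, as we do, and go on to a renewal analysis. The random
series produced by our covering is a perpetuity, and its tail exponent
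is found from the moment equation familiar from Kesten~\cite{Kesten}.
The covering argument is elementary and may be known in the
one-dimensional setting.

Passing to a coarser tree with one large step size is a device of Lyons
and Pemantle~\cite{LyPe}. Lemma~\ref{lem:induction} is a simple instance
of the method of concave recursions on trees; compare Pemantle and
Peres~\cite{PP}. The recursion in Lemma~\ref{lem:two} is a rescaled form
of the series and parallel laws for the recurrent network
of~\cite[Section~2.1]{Moench}. Lemma~\ref{lem:dimension} is the standard
argument of~\cite[Section~1.8]{LP}.

Subsection~\ref{sec:green} proves the bound $D_G\le2$, and
Subsection~\ref{sec:line} treats connections along one geodesic. The
proof of Theorem~\ref{thm:main} is completed in
Subsection~\ref{sec:percolation}.

\section{Proofs}
\label{sec:proofs}

Apart from basic facts on electrical networks~\cite[Chapter~2]{LP} and
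Poisson processes, we use two published results. One is the Harris
inequality: increasing events of a Poisson process are positively
correlated~\cite[Theorem~20.4]{LastPenrose}. The other is the relation
between cable loops and discrete loops~\cite[Section~2]{Lupu16}. It
says that, on loops visiting at least two vertices, recording the
successive distinct vertices maps $\wt\nu$ to the random walk loop
measure. This is the measure induced by giving the based loop
$(x_1,\dots,x_n)$ the weight $\frac1nP(x_1,x_2)\cdots P(x_n,x_1)$, where
$P$ is the transition matrix of the network.

\subsection{Green depth and effective conductance}
\label{sec:green}

Let $H(u,v)$ be the probability that Brownian motion from $u$ ever hits
$v$, and let $g^v$ be the Green function with killing at $v$. For
$u\ne v$, the strong Markov property gives $g(u,v)=H(u,v)g(v,v)$, and
therefore
\begin{equation}
 \rho(u,v)^2=H(u,v)H(v,u),\qquad
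 0<g^v(u,u)=\bigl(1-\rho(u,v)^2\bigr)g(u,u).
 \label{eq:hitting}
\end{equation}
Hitting probabilities multiply along a geodesic, so $\rho$ does too.
Define the \emph{depth} of $z\in\wt T$ as $r(z)=\rho(o,z)^{-2}$. It is
continuous, equals $1$ at the root, increases strictly along geodesics
from the root, and satisfies
\begin{equation}
 \rho(u,v)^2=\frac{r(u)}{r(v)}\qquad\text{if $v$ is below $u$.}
 \label{eq:depth}
\end{equation}

The following lemma will be applied twice, to conductances and to
survival probabilities.

\begin{lemma}
\label{lem:induction}
Let $S_0=\{o\},S_1,\dots,S_n$ be disjoint finite subsets of $\wt T$.
Suppose that every ray meets each of them exactly once, and in this
order. Call the points of $S_{k+1}$ below $u\in S_k$ the successors of
$u$. Let $s>0$, and let $f\ge0$ be a function on these sets with
$f\ge1$ on $S_n$ and
\begin{equation}
 f(u)\ge\min\Bigl\{1,\sum_{v\text{ successor of }u}
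       \rho(u,v)^sf(v)\Bigr\}\qquad(u\in S_k,\ k<n).
 \label{eq:recursion}
\end{equation}
Then $f(o)\ge M_s$.
\end{lemma}

\begin{proof}
By backward induction on $k$, we find for each $u\in S_k$ a finite set
$\Pi_u$ below $u$ that meets all rays through $u$ and satisfies
$\sum_{z\in\Pi_u}\rho(u,z)^s\le f(u)$. If $f(u)\ge1$, take
$\Pi_u=\{u\}$. Otherwise take the union of the sets $\Pi_v$ over the
successors of $u$, and use \eqref{eq:recursion} and the
multiplicativity of $\rho$. Finally, move each point of $\Pi_o$ down to
the first vertex below it, and keep only the topmost of these vertices.
This gives a cutset without increasing the sum.
\end{proof}

For $t\ge1$, let $S(t)$ be the set of points of depth $t$ that lie on
some ray.

\begin{lemma}
\label{lem:two}
We have $M_s=0$ for all $s>2$, so $D_G\le2$. Each set $S(t)$ is finite
and meets every ray exactly once.
\end{lemma}

\begin{proof}
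Fix $n$. For a vertex $x$ in generation at most $n$, consider the
subtree below $x$. Let $C_x$ be its effective conductance from $x$ to
infinity, and let $C_x^n\ge C_x$ be its effective conductance from $x$
to generation $n$ of $T$. In generation $n$ itself, $C_x^n=\infty$. Put
\[
 \Delta(x)=g(x,x)\,(C_x^n-C_x).
\]
Since $C_o^n\to C_o$, we have $\Delta(o)\to0$ as $n\to\infty$.

Suppose $x$ is in a generation before $n$. For a child $y$ of $x$,
write $c=c_{xy}$ and $q=\rho(x,y)^2$. The network formulas
$H(y,x)=c/(c+C_y)$ and $g^x(y,y)=1/(c+C_y)$ turn into
\[
 g(x,x)\frac{c^2}{(c+C_y)^2}=q\,g(y,y),\qquad
 \frac1{c+C_y}=(1-q)\,g(y,y).
\]
By the series and parallel laws, summing over the children of $x$,
\begin{equation}
 \Delta(x)
 =g(x,x)\sum_y\left(\frac{cC_y^n}{c+C_y^n}-\frac{cC_y}{c+C_y}\right)
 =\sum_y\frac{q\,\Delta(y)}{1+(1-q)\Delta(y)},
 \label{eq:conductance}
\end{equation}
where a fraction with an infinite argument is read as a limit.

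Let $\varepsilon>0$ and $f=\min\{1,\Delta/\varepsilon\}$. The last
summand in \eqref{eq:conductance} is increasing in $\Delta(y)$, and
$1+(1-q)\varepsilon\le q^{-\varepsilon}$. Hence that summand is at least
$\varepsilon q^{1+\varepsilon}f(y)$. Thus $f$ satisfies
\eqref{eq:recursion} with $s=2+2\varepsilon$, the sets $S_k$ being the
generations. Lemma~\ref{lem:induction} gives
$M_{2+2\varepsilon}\le\Delta(o)/\varepsilon$, and we let $n\to\infty$.

As $M_3=0$, for any $t$ there is a cutset $\Pi$ all of whose members
have depth greater than $t$. Then $S(t)$ is contained in the union of
the finitely many geodesics $[o,x]$, $x\in\Pi$. Each of them has exactly
one point of depth $t$, and each ray begins with one of them.
\end{proof}

\subsection{Interval coverings and connection probabilities}
\label{sec:line}

For distinct points $u,v\in\wt T$,
\begin{equation}
 \wt\nu(\text{loops visiting both $u$ and $v$})
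 =-\log\bigl(1-\rho(u,v)^2\bigr).
 \label{eq:pair}
\end{equation}
This is a standard formula; see~\cite[Proposition~18]{LeJan}
and~\cite[Lemma~2.5]{CS}. To recall why it holds, insert $u$ and $v$ as
vertices and pass to discrete loops. Those with exactly $k\ge1$ visits
to $u$ have mass $R^k/k$, where $R$ is the return probability of the
walk to $u$. So the discrete loops through $u$ have mass
$-\log(1-R)=\log\bigl(g(u,u)\sum_wc_{uw}\bigr)$. Those that also avoid
$v$ have the same mass with $g^v$ in place of $g$. Subtracting and using
\eqref{eq:hitting} gives \eqref{eq:pair}.

Let $X,X_1,X_2,\dots$ be independent positive random variables with
\begin{equation}
 \Pp(X\le y)=\Bigl(\frac y{1+y}\Bigr)^{\alpha}\qquad(y>0),
 \label{eq:ratio}
\end{equation}
and set
\[
 Z_n=1+X_1+X_1X_2+\dots+X_1\cdots X_n,\qquad
 Z=\lim_{n\to\infty}Z_n\in(1,\infty].
\]

\begin{proposition}
\label{prop:line}
Let $\alpha>0$ and let $v$ be strictly below $u$. Then
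\begin{equation}
 \Pp_\alpha(u\leftrightarrow v)=\Pp\Bigl(Z>\frac{r(v)}{r(u)}\Bigr).
 \label{eq:connection}
\end{equation}
If moreover $u$ is strictly below $w$, then
\begin{equation}
 \Pp_\alpha(\text{a chain avoiding $w$ joins $u$ and $v$})
 =\Pp\Bigl(Z>\frac{r(v)-r(w)}{r(u)-r(w)}\Bigr).
 \label{eq:avoiding}
\end{equation}
\end{proposition}

\begin{proof}
Put $t=r(v)$, and use depth to identify $[o,v]$ with $[1,t]$. A loop
that meets this geodesic does so in a closed interval $[a,b]$, and these
intervals form a Poisson process. By \eqref{eq:depth} and
\eqref{eq:pair}, for $1\le y<z\le t$ the loops with $a\le y$ and
$b\ge z$ have mass $\log(z/(z-y))$. This is also true for $y=0$, when
there are no such loops. Taking a difference, for $h=0$ or $1\le h<y$ we
get
\begin{equation}
 \Pp_\alpha(\text{no interval has $h<a\le y$ and $b\ge z$})
 =\Bigl(\frac{z-y}{z-h}\Bigr)^{\alpha}.
 \label{eq:void}
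\end{equation}

Set $t_0=r(u)$. Set $t_{-1}=0$ for \eqref{eq:connection} and
$t_{-1}=r(w)$ for \eqref{eq:avoiding}, and discard all intervals with
$a\le t_{-1}$. A connected subset of a tree contains the geodesic
between any two of its points. So in both cases the event in question
is that finitely many of the remaining intervals cover $[t_0,t]$.

We cover greedily. Let $t_{n+1}$ be the largest of $t_n$ and the right
endpoints of the intervals with $a\le t_n$. The maximum exists, because
any nondegenerate segment is contained in only finitely many intervals.
By induction, $t_n$ is the furthest one can cover from $t_0$ with $n$
intervals. Our event is therefore that $t_n=t$ for some $n$.

Reveal the intervals in the order of their left endpoints. Then
$t_{n-1}$ is a stopping time. The intervals with $a\le t_{n-1}$ determine
$t_0,\dots,t_n$, and none of them extends beyond $t_n$. Given these, the
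intervals with $a>t_{n-1}$ are still Poisson with their original
intensity. So, for $t_n<z\le t$, equations \eqref{eq:void} and
\eqref{eq:ratio} give
\[
 \Pp_\alpha(t_{n+1}<z\mid t_0,\dots,t_n)
 =\Bigl(\frac{z-t_n}{z-t_{n-1}}\Bigr)^{\alpha}
 =\Pp\Bigl(X<\frac{z-t_n}{t_n-t_{n-1}}\Bigr).
\]
In words, until $t$ is reached, each advance is the previous advance
times an independent copy of $X$. Hence $(t_n)_{n\ge0}$ has the same law
as the sequence $\min\{t,\,t_{-1}+(t_0-t_{-1})Z_n\}$. Since $Z_n$
increases strictly to $Z$, this sequence reaches $t$ exactly when
$Z>(t-t_{-1})/(t_0-t_{-1})$.
\end{proof}

\begin{lemma}
\label{lem:tail}
If $0<\alpha<1$, then
\begin{equation}
 \E Z^\sigma<\infty\quad(0<\sigma<1-\alpha),\qquad
 \limsup_{K\to\infty}K^\sigma\,\Pp(Z>K)=\infty\quad(\sigma>1-\alpha).
 \label{eq:tail}
\end{equation}
If $\alpha=1$, then $Z=\infty$ almost surely.
\end{lemma}

\begin{proof}
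Let $0<\alpha<1$. The density of $X$ is
$\alpha y^{\alpha-1}(1+y)^{-\alpha-1}$, so
\[
 \E X^{1-\alpha}=\int_0^\infty\alpha(1+y)^{-\alpha-1}\,dy=1.
\]
By the strict form of Jensen's inequality, $\E X^\sigma<1$ for
$0<\sigma<1-\alpha$ and $\E X^\sigma>1$ for $\sigma>1-\alpha$. In the
first case $\sigma<1$, so
$\E Z^\sigma\le\sum_{n\ge0}(\E X^\sigma)^n<\infty$. In the second case
$\E Z^\sigma\ge\sup_n(\E X^\sigma)^n=\infty$. If $K^\sigma\Pp(Z>K)$ were
bounded for some $\sigma>1-\alpha$, then $Z$ would have finite moments
of all orders in $(1-\alpha,\sigma)$, which we have just excluded.

For $\alpha=1$, the variables $X$ and $1/X$ have the same law. Thus
$\Pp(X_1\cdots X_n\ge1)\ge1/2$ for every $n$. With probability at least
$1/2$ this happens for infinitely many $n$, and then $Z=\infty$. Since
$\{Z=\infty\}$ is a tail event, it has probability one.
\end{proof}

\begin{remark}
\label{rem:beta}
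For $0<\alpha<1$, the law of $Z$ is explicit, by a computation of the
kind found in~\cite{CL}. Let $G_a$ be a Gamma variable of shape $a$, let
$B$ have law $\operatorname{Beta}(1-\alpha,\alpha)$, and take all
variables independent. Then $X\overset d=G_\alpha/G_1$ and
$G_1B\overset d=G_{1-\alpha}$, so
$1+X/B\overset d=1+G_\alpha/G_{1-\alpha}\overset d=1/B$. Iterating this
and using $X_1\cdots X_n\to0$ gives $Z\overset d=1/B$. Thus
\eqref{eq:connection} becomes
$\Pp_\alpha(u\leftrightarrow v)=\Pp(B<\rho(u,v)^2)$, the two-point
formula of~\cite{Moench}. We shall not use it.
\end{remark}

\subsection{Boundary dimension and percolation}
\label{sec:percolation}

\begin{lemma}
\label{lem:dimension}
We have $D_G=\dim_{\mathrm H}(\partial T,\delta_G)$.
\end{lemma}

\begin{proof}
The Hausdorff dimension is the infimum of those $s>0$ for which
$\sum_i(\operatorname{diam}A_i)^s$ has infimum zero over countable
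covers $(A_i)$ of $\partial T$. We show that this last infimum is $M_s$.
The rays through a vertex $x$ form a set of diameter at most
$\rho(o,x)$, so the infimum is at most $M_s$.

Conversely, take a cover $(A_i)$ by nonempty sets. If $A_i$ contains at
least two rays, let $x_i$ be the last vertex common to all its rays.
Then $\operatorname{diam}A_i=\rho(o,x_i)$. If $A_i$ is a single ray,
Lemma~\ref{lem:two} lets us choose $x_i$ on it with $\rho(o,x_i)$ as
small as we wish. The vertices $x_i$ meet every ray, so by K\"onig's
lemma they include a cutset. Hence
$M_s\le\sum_i(\operatorname{diam}A_i)^s$.
\end{proof}

\begin{proposition}
\label{prop:sub}
If $0<\alpha<1-D_G/2$, then almost surely all clusters are bounded.
\end{proposition}

\begin{proof}
Choose $\sigma$ with $D_G/2<\sigma<1-\alpha$, so that $M_{2\sigma}=0$.
An unbounded cluster contains infinitely many vertices. By K\"onig's
lemma it contains, for some vertex $u$, the whole part below $u$ of a
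ray through $u$. It suffices to rule this out for each fixed $u$.

Let $\Pi$ be a cutset with
$\sum_{x\in\Pi}\rho(o,x)^{2\sigma}<\rho(o,u)^{2\sigma}$. It misses
$[o,u]$, so the event above forces $u\leftrightarrow x$ for some
$x\in\Pi$ strictly below $u$. By \eqref{eq:connection} and Markov's
inequality, this has probability at most
\[
 \E[Z^\sigma]\,r(u)^\sigma\sum_{x\in\Pi}\rho(o,x)^{2\sigma}.
\]
The moment is finite by \eqref{eq:tail}, and the sum can be made
arbitrarily small.
\end{proof}

\begin{proposition}
\label{prop:super}
If $1-D_G/2<\alpha<1$, then every point of $\wt T$ lies in an unbounded
cluster with positive probability.
\end{proposition}

\begin{proof}
Choose $\sigma$ with $1-\alpha<\sigma<D_G/2$, so that $M_{2\sigma}>0$.
By \eqref{eq:tail} we can fix $K>2$ such that
\begin{equation}
 p:=\bigl(1-(2/3)^\alpha\bigr)\,\Pp(Z>K)\ge2K^{-\sigma}.
 \label{eq:scale}
\end{equation}
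Put $S_k=S(K^k)$ and $S_k'=S(2K^k)$. We shall use loops lying strictly
below $S_k$ to advance from $S_k'$ to $S_{k+1}'$. The offset between the
two families of levels lets consecutive steps link up while using
different loops.

\emph{One step.} Let $v'\in S_{k+1}'$. The geodesic $[o,v']$ passes
successively through points $u\in S_k$, $u'\in S_k'$ and $v\in S_{k+1}$.
Let $E(v')$ be the event that $u'$ and $v'$ are joined by a chain whose
loops all avoid $u$ and meet $[u',v]$. We claim that
\begin{equation}
 \Pp_\alpha(E(v'))\ge p.
 \label{eq:step}
\end{equation}
By \eqref{eq:avoiding}, a chain avoiding $u$ joins $u'$ and $v$ with
probability $\Pp(Z>K-1)$. Such a chain covers $[u',v]$, so its loops
that meet $[u',v]$ already suffice. By \eqref{eq:void}, some single loop
avoids $u$ and visits both $v$ and $v'$ with probability
$1-(K/(2K-1))^\alpha\ge1-(2/3)^\alpha$. These two events are increasing
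and together imply $E(v')$. The Harris inequality gives \eqref{eq:step}.

\emph{The recursion.} Fix $n\ge1$. For $u\in S_k$ with $k\le n$, let
$F_u$ be the event that a chain lying strictly below $u$ joins a point
of $S_k'$ to a point of $S_n'$. For $k=n$ we instead let $F_u$ be the
sure event. Write $\theta(u)=\Pp_\alpha(F_u)$.

Let $u\in S_k$ with $k<n$, and condition on all loops that lie strictly
below a point of $S_{k+1}$. This determines the events $F_v$ for the
successors $v$ of $u$. These events are independent, since they involve
loops in disjoint subtrees. If one of them occurs, use a fixed rule to
select such a $v$ and a point $v'\in S_{k+1}'$ below it from which the
required chain starts. (If $k+1=n$, any point of $S_n'$ below $v$ will
do.)

Every loop involved in $E(v')$ visits a point of depth at most
$K^{k+1}$. It is therefore not among the loops on which we conditioned,
and $E(v')$ has conditional probability at least $p$. These loops also
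avoid $u$ and meet $[u',v]$, so they lie strictly below $u$. Hence
$E(v')$ completes a chain realizing $F_u$. Using
$1-e^{-y}\ge\frac12\min\{1,y\}$ and \eqref{eq:scale}, we obtain
\[
 \theta(u)\ge p\Bigl(1-\prod_v\bigl(1-\theta(v)\bigr)\Bigr)
 \ge K^{-\sigma}\min\Bigl\{1,\sum_v\theta(v)\Bigr\},
\]
where $v$ runs over the successors of $u$. Since
$\rho(u,v)^{2\sigma}=K^{-\sigma}$, the function $f=K^\sigma\theta$
satisfies \eqref{eq:recursion} with $s=2\sigma$.
Lemma~\ref{lem:induction} now gives
\[
 \Pp_\alpha(\text{a chain joins $S_0'$ to $S_n'$})
 \ge\theta(o)\ge K^{-\sigma}M_{2\sigma}>0
 \qquad\text{for every }n.
\]

With positive probability this event occurs for infinitely many $n$. As
$S_0'$ is finite, there is a point $z\in S_0'$ whose cluster reaches
arbitrarily large depths with positive probability. Such a cluster is
unbounded, because $r$ is bounded on bounded sets. Any other point is
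joined to $z$ with positive probability by \eqref{eq:pair}, and the
Harris inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:two} gives $0\le D_G\le2$. At $\alpha=1$, equation
\eqref{eq:connection} and Lemma~\ref{lem:tail} show that almost surely
$o\leftrightarrow x$ for all vertices $x\ne o$. The geodesics $[o,x]$
cover $\wt T$, so $\wt T$ is a single cluster. In particular $\ac\le1$.
Together with Propositions~\ref{prop:sub} and~\ref{prop:super}, this
proves $\ac=1-D_G/2$, including the cases $D_G=0$ and $D_G=2$.
Lemma~\ref{lem:dimension} gives the second equality in \eqref{eq:main}.

Finally, Brownian motion, its transience and the loop soup are
determined by the metric space $\wt T$ alone. Hence so is $\ac$, and
$D_G=2(1-\ac)$ takes the same value for every root and every skeleton.
\end{proof}

\end{document}
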